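\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{convention}{Convention}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\oE}{\overline{\mathbb E}}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathbf X}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\zero}{\mathbf 0}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Seminorms for polynomial averages]{Seminorms for multiple averages
along polynomials without concatenation theorems}
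\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A30; Secondary: 37A05}
\keywords{Multiple averages, polynomials, characteristic factors, PET induction}

\begin{document}

\begin{abstract}
Donoso, Koutsogiannis and Sun showed that multiple averages along polynomials
in a $\Z^d$-system are controlled by Host-Kra seminorms in finitely many
directions, which can be read off from the coefficients. We give a short,
self-contained proof, for polynomials in any number of variables and all
F\o lner sequences, with seminorms of finite step and polynomial bounds. Each
van der Corput parameter is removed in the same step of the induction that
creates it. This needs only the estimate for linear averages, so no
concatenation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characteristic factors for polynomial averages}

Let $\X=(X,\mathcal B,\mu,(T_g)_{g\in\Z^d})$ be a measure preserving system.
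By von Neumann's theorem, the averages of $T_{nv}f$ over $n$ tend to $0$ exactly
when $f$ is orthogonal to the $T_v$-invariant functions. One would like a
similar criterion for the multiple averages
\begin{equation}\label{e:avg}
\frac1{N-M}\sum_{n=M}^{N-1}T_{p_1(n)}f_1\cdot\ldots\cdot T_{p_k(n)}f_k,
\end{equation}
where $p_1,\dots,p_k\colon\Z\to\Z^d$ are polynomials. Walsh \cite{W} proved that
these converge in $L^2(\mu)$, but his argument does not identify the limit.

For $d=1$, such a criterion is provided by the seminorms of Host and Kra
\cite{HK,HK2,L}. For general $d$, Host \cite{Ho} treated linear polynomials,
Johnson \cite{Jo} treated systems in which every $T_g$ with $g\ne\zero$ is
ergodic, and Chu, Frantzikinakis and Host \cite{CFH} treated iterates of distinct
degrees. The general case is the main theorem of Donoso, Koutsogiannis and Sun
\cite[Theorems~1.1 and~5.1]{DKS}, and the purpose of this paper is to give a
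simple proof of it. Here is the one-parameter form of what we prove. The full
statement is Theorem~\ref{T:main}.

\begin{theorem}[Seminorm control in one parameter]\label{T:one}
For all $k,K\in\N^*$ there is $s\in\N^*$ with the following property. Let
$p_0=\zero,p_1,\dots,p_k\colon\Z\to\Z^d$ be polynomials of degree at most $K$
whose pairwise differences are non-constant, and let $r_{i,j}$ be the leading
coefficient of $p_i-p_j$. In any $\Z^d$-system, if
$f_1,\dots,f_k\in L^\infty(\mu)$ and
\[
\norm{f_i}_{\{G(r_{i,j})^{\times s}\}_{0\le j\le k,\,j\ne i}}=0
\quad\text{for some }1\le i\le k,
\]
then \eqref{e:avg} tends to $0$ in $L^2(\mu)$ as $N-M\to\infty$.
\end{theorem}

Here $G(r)=\Q r\cap\Z^d$, and the seminorms are defined in Section~\ref{s:back}.

\begin{remark*}
The seminorms in \cite{DKS} have infinite step and involve all the
non-constant coefficients. The sharper form above is also known: it is due to
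Donoso, Ferr\'e Moragues, Koutsogiannis and Sun \cite{DFKS}, and polynomial
bounds were obtained by Donoso, Koutsogiannis, Kuca, Sun and Tsinas
\cite{DKKST}. Our contribution is the proof. There are further refinements
involving subgroups of higher rank \cite{DFKS,KKS}, which we do not address.
\end{remark*}

\subsection{The link with joint ergodicity}

The sequences $T_{p_1(n)},\dots,T_{p_k(n)}$ are called \emph{jointly ergodic} if
their multiple averages always converge to $\prod_i\int f_i\,d\mu$. Two criteria
for this property are derived in \cite[Theorems~1.3 and~1.4]{DKS}. Those
derivations use the theorem on characteristic factors only through its
statement, so they can be based on the proof given here. We refer to \cite{Ku2}
for a survey and to \cite{KKS} for recent progress. To make the two proofs easy
to compare, we borrow the running example of \cite{DKS}.

\begin{example}\label{Ex}
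For commuting $T_1,T_2$, consider the averages of
$T_1^{n^2+n}f_1\cdot T_2^{n^2}f_2$. By Theorem~\ref{T:one} they are controlled by
a seminorm of $f_1$ built from $T_1$ and $T_1T_2^{-1}$.
\end{example}

\subsection{Method and organization}

The earlier proofs known to us have two stages. First, the PET induction of
Bergelson \cite{B} is run to the end, while the coefficients are tracked. This
produces an average of seminorms whose directions are polynomials in many
parameters $h_1,h_2,\dots$. Second, a concatenation theorem is used to bound this
average by a single seminorm. In \cite{DKS,DFKS} the second stage rests on the
work of Tao and Ziegler \cite{TZ}. The most elementary treatment, and the one
closest to ours, is that of Kuca \cite{Ku1} over finite fields, carried over to
the integers by Kravitz, Kuca and Leng \cite{KKL} and to ergodic theory in
\cite{DKKST}. Building on ideas of Peluse and Prendiville \cite{P,PP}, it
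repeatedly duplicates the parameters by the Cauchy-Schwarz inequality, and then
analyzes the sums of directions that arise.

We use instead an induction hypothesis which already has a single seminorm on
its right-hand side, so that only one parameter $h$ is present at any time. Two
observations make this possible.
\begin{itemize}
\item[(a)] After one van der Corput step, all the directions that depend on $h$
have the form $a_i+hb$ with \emph{the same vector $b$}.
\item[(b)] For fixed integers $m_i$, the vertices of a cube with sides
$m_i(a_i+hb)$ move linearly with $h$, and all of them move parallel to $b$.
Hence Host's estimate for linear averages bounds the average over $h$ by a
seminorm in the direction $b$ alone.
\end{itemize}
The $m_i$ may be kept fixed while $h$ grows because a Host-Kra seminorm is
bounded above by each of its finite cube averages. The resulting inequality,
Proposition~\ref{P:remove}, is a very special case of the kind of bound that
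concatenation provides. What appears to be new is its direct proof, and the fact
that this case suffices.

The remaining devices are not ours. Weights and standard families come from
\cite{B,BL,L}. Taking a supremum over the auxiliary functions is customary, and
the uniformity in the lower order coefficients is that of Weyl's inequality.
Thanks to this uniformity, Kronecker's substitution reduces several variables
to one.

Section~\ref{s:back} proves the known facts that we need, and
Section~\ref{s:pet} describes a single van der Corput step. In
Section~\ref{s:main} we state the main theorem and reduce it to two
propositions, which are proved in Sections~\ref{s:remove} and~\ref{s:one}. The
only result from ergodic theory that the proofs use is the mean ergodic theorem.

\subsection{Definitions and notation}

We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$ and $[N]=\{1,\dots,N\}$. A
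\emph{$\Z^d$-system} is a probability space with a measure preserving action
$(T_g)_{g\in\Z^d}$. As in \cite{DKS}, functions are real valued. A function is
\emph{$1$-bounded} if $\norm f_{L^\infty(\mu)}\le1$. We put $T_gf=f\circ T_g$ and
$\Delta_gf=f\cdot T_gf$. Non-empty finite subsets $I_N$ of an abelian group form
a \emph{F\o lner sequence} if $|(I_N+g)\triangle I_N|/|I_N|\to0$ for every $g$.

\subsubsection{Averages}
The average over a finite set $A$ is denoted by $\E_{n\in A}$. For a bounded real
sequence $(a(h))_{h\in\Z}$ we set
\[
\E^M_h\,a(h)\coloneqq\E_{h_1,h_2\in[M]}\,a(h_1-h_2)
=\sum_{|h|<M}\frac{M-|h|}{M^2}\,a(h),
\qquad
\oE_h\,a(h)\coloneqq\limsup_{M\to\infty}\E_h^M\,a(h).
\]
Each integer has mass at most $1/M$ in $\E^M_h$. In particular, changing
finitely many terms does not affect $\oE_h$.

\section{Background material}\label{s:back}

\subsection{The van der Corput inequality}

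\begin{lemma}\label{L:vdc}
If $(u_n)_{n\in\Z}$ lies in the unit ball of a real Hilbert space, then for all
$M,N\in\N^*$,
\[
\norm{\E_{n\in[N]}u_n}^2\le
\E_h^M\,\E_{n\in[N]}\langle u_n,u_{n+h}\rangle+6M/N.
\]
\end{lemma}

\begin{proof}
Shifting a sequence bounded by $1$ by at most $M$ places changes its average
over $[N]$ by at most $2M/N$. By this and convexity, the left-hand side is at
most $\E_{n\in[N]}\norm{\E_{h\in[M]}u_{n+h}}^2+4M/N$. Expand the square and shift
$n$ once more.
\end{proof}

\subsection{Host-Kra seminorms and factors}

Fix a $\Z^d$-system $\X$. For a subgroup $H$ of $\Z^d$, let $\I(H)$ be the
$\sigma$-algebra of $H$-invariant sets. To subgroups $H_1,\dots,H_t$ one attaches
a measure $\mu_{H_1,\dots,H_t}$ on $X^{2^t}$, invariant under the diagonal action
of $\Z^d$, as follows \cite{HK,Ho}. For $t=0$ it is $\mu$. For $t\ge1$ it is the
relatively independent joining of two copies of $\mu_{H_1,\dots,H_{t-1}}$ over the
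sets invariant under the diagonal action of $H_t$.\footnote{As usual when such
joinings are formed, the probability space is taken to be standard. Nothing is
lost, because the translates of finitely many functions generate a factor with a
standard model, and by \eqref{e:inf} the seminorms depend only on the joint
distribution of these translates.} For $t\ge1$, the \emph{Host-Kra seminorm} of
$f\in L^\infty(\mu)$ is given by
\[
\norm f_{H_1,\dots,H_t}^{2^t}\coloneqq\int f^{\otimes2^t}\,d\mu_{H_1,\dots,H_t}.
\]
It is at most $\norm f_{L^\infty(\mu)}$. The factor $Z_{H_1,\dots,H_t}$ is defined
by the property that $\E(f\mid Z_{H_1,\dots,H_t})=0$ if and only if
$\norm f_{H_1,\dots,H_t}=0$.

\begin{convention}
In a subscript, a vector $v$ stands for the group $\Z v$, and $H^{\times s}$
stands for $s$ copies of $H$. For finitely many subgroups $H_r$ we put
$Z_{\{H_r^{\times\infty}\}_r}\coloneqq\bigvee_{s\ge1}Z_{\{H_r^{\times s}\}_r}$.
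\end{convention}

If $W$ is a list of $u$ subgroups and $V$ is a non-empty list, then
$(\mu_W)_V=\mu_{W,V}$ by construction. Therefore
\begin{equation}\label{e:tensor}
\norm{f^{\otimes2^u}}_V=\norm f_{W,V}^{2^u},
\end{equation}
where the left-hand side is computed in the $\Z^d$-system $(X^{2^u},\mu_W)$.

\begin{lemma}\label{L:basic}
Let $f\in L^\infty(\mu)$, let $H_1,\dots,H_t$ be subgroups of $\Z^d$, and let
$v_1,\dots,v_t\in\Z^d$.
\begin{itemize}
\item[(i)] For every $M\in\N^*$,
\[
\norm f_{v_1,\dots,v_t}^{2^t}\le\E^M_{m_1}\cdots\E^M_{m_t}
\int\prod_{\omega\in\{0,1\}^t}T_{\omega_1m_1v_1+\dots+\omega_tm_tv_t}f\,d\mu.
\]
\item[(ii)] $\norm f_{H_1,\dots,H_t}$ is symmetric in $H_1,\dots,H_t$, and depends
on each $H_i$ only through $\I(H_i)$.
\item[(iii)] If $t\ge2$, then
$\norm f_{H_1,\dots,H_{t-1}}\le\norm f_{H_1,\dots,H_t}$.
\item[(iv)] If $t\ge2$ and $\lambda_1,\dots,\lambda_t$ are integers with
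$0<|\lambda_i|\le\lambda$, then
$\norm f_{\lambda_1v_1,\dots,\lambda_tv_t}\le\lambda\norm f_{v_1,\dots,v_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=f^{\otimes2^{t-1}}$, and let $P$ be the orthogonal projection of
$L^2(\mu_{H_1,\dots,H_{t-1}})$ onto the $H_t$-invariant functions. By definition,
$\norm f^{2^t}_{H_1,\dots,H_t}=\norm{PF}_{L^2}^2$. This is at least $(\int F)^2$,
which gives (iii).

For a non-empty finite set $A\subseteq H_t$ we have $PF=P(\E_{g\in A}T_gF)$, and
so
\begin{equation}\label{e:rec}
\norm f^{2^t}_{H_1,\dots,H_t}\le\norm{\E_{g\in A}T_gF}_{L^2}^2
=\E_{g,g'\in A}\norm{\Delta_{g-g'}f}^{2^{t-1}}_{H_1,\dots,H_{t-1}}.
\end{equation}
(For $t=1$, the last term is read as $\int\Delta_{g-g'}f\,d\mu$.) By the mean
ergodic theorem, the right-hand side tends to the left-hand side as $A$ runs
through a F\o lner sequence in $H_t$. Iterating, we obtain
\begin{equation}\label{e:inf}
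\norm f^{2^t}_{H_1,\dots,H_t}=\inf_{A_1,\dots,A_t}
\E_{g_1,g_1'\in A_1}\cdots\E_{g_t,g_t'\in A_t}
\int\Delta_{g_1-g_1'}\cdots\Delta_{g_t-g_t'}f\,d\mu,
\end{equation}
the infimum being over non-empty finite sets $A_i\subseteq H_i$. Indeed, to
approach it, choose $A_t$ first, then an $A_{t-1}$ that works for the finitely
many functions $\Delta_{g_t-g_t'}f$, and so on. Taking
$A_i=\{v_i,2v_i,\dots,Mv_i\}$ gives (i). Formula \eqref{e:inf} also gives the
symmetry in (ii). The rest of (ii) holds for $i=1$ by definition, and hence for
all $i$.

For (iv), put $\alpha(m)=\norm{\Delta_{mv_t}f}^{2^{t-1}}_{v_1,\dots,v_{t-1}}$,
which is non-negative since $t\ge2$. Comparing masses, we see that
$\E^M_m\alpha(\lambda_tm)\le|\lambda_t|\,\E_m^{|\lambda_t|M}\alpha(m)$. Letting
$M\to\infty$ yields
$\norm f^{2^t}_{v_1,\dots,v_{t-1},\lambda_tv_t}\le
\lambda\norm f^{2^t}_{v_1,\dots,v_t}$. Apply this in each of the $t$ positions,
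and note that $t\le2^t$.
\end{proof}

\subsection{Linear averages}

The next estimate is \cite[Proposition~1]{Ho} with a supremum inserted, and the
proof is the usual one. The vectors need not be distinct.

\begin{proposition}[Host's inequality]\label{P:lin}
For $k\in\N^*$, $v_1,\dots,v_k\in\Z^d$ and $1$-bounded $f$,
\[
\limsup_{N\to\infty}\sup_{f_1,\dots,f_k}
\Bigl|\E_{n\in[N]}\int f\cdot\prod_{j=1}^kT_{nv_j}f_j\,d\mu\Bigr|
\le\norm f_{v_1,\dots,v_k},
\]
where the supremum is over $1$-bounded functions. In particular, for $1$-bounded
$f_1,\dots,f_k$,
\begin{equation}\label{e:lin}
\oE_h\int f\cdot\prod_{j=1}^kT_{hv_j}f_j\,d\mu\le\norm f_{v_1,\dots,v_k}.
\end{equation}
\end{proposition}

\begin{proof}
The first integral equals $\langle u_n,f_k\rangle$, where
$u_n=T_{-nv_k}\bigl(f\prod_{j<k}T_{nv_j}f_j\bigr)$. So its average has absolute
value at most $\norm{\E_{n\in[N]}u_n}_{L^2(\mu)}$. For $k=1$, the mean ergodic
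theorem now gives the claim. For $k\ge2$, we have
\[
\langle u_n,u_{n+h}\rangle
=\int\Delta_{-hv_k}f\cdot\prod_{j<k}T_{nv_j}\Delta_{h(v_j-v_k)}f_j\,d\mu.
\]
By Lemma~\ref{L:vdc} and induction on $k$, for every $M$ the square of the
$\limsup$ is at most
\[
\E^M_h\norm{\Delta_{-hv_k}f}_{v_1,\dots,v_{k-1}}
\le\Bigl(\E^M_h\norm{\Delta_{hv_k}f}^{2^{k-1}}_{v_1,\dots,v_{k-1}}\Bigr)^{1/2^{k-1}}.
\]
As noted after \eqref{e:rec}, this tends to $\norm f^2_{v_1,\dots,v_k}$ as
$M\to\infty$. To deduce \eqref{e:lin}, write $h=h_1-h_2$ and absorb
$T_{-h_2v_j}$ into $f_j$.
\end{proof}

\section{One step of the PET induction}\label{s:pet}

In this section all polynomials have one variable and coefficients in $\Z^d$.
The \emph{leading term} of a non-zero polynomial is $cn^\ell$, where $\ell$ is its
degree and $c\in\Z^d$ is its leading coefficient.

\begin{definition*}
A \emph{family} is a tuple $\p=(p_0,\dots,p_k)$ of polynomials, with $k\ge1$,
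such that $p_i-p_j$ is non-constant for all $i\ne j$. We write $\q\sim\p$ if
$\q=(q_0,\dots,q_k)$ and $q_i-q_j$ has the same leading term as $p_i-p_j$ for all
$i\ne j$. For a $1$-bounded function $f$ on a $\Z^d$-system, let
\[
S_N(\p,f)\coloneqq\sup_{\q\sim\p}\ \sup_{f_1,\dots,f_k}
\Bigl|\E_{n\in[N]}\int T_{q_0(n)}f\cdot\prod_{j=1}^kT_{q_j(n)}f_j\,d\mu\Bigr|,
\]
where the $f_j$ are $1$-bounded, and let
$S(\p,f)\coloneqq\limsup_{N\to\infty}S_N(\p,f)$.
\end{definition*}

To \emph{recenter} $\p$ at a member $p_j$ with $j\ge1$ is to subtract $p_j$ from
every member and move the resulting zero to the last place. This changes neither
$S(\p,f)$ nor, up to order, the differences $p_0-p_i$. A family is
\emph{standard} if $p_k=\zero$ and no member has larger degree than $p_0$.
Recentering at a member $p_j$ that maximizes $\deg(p_0-p_j)$ always gives a
standard family, because $p_i-p_j=(p_0-p_j)-(p_0-p_i)$.

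Let $\p$ be standard with $\deg p_0\ge2$. For $h\in\Z$, let $\partial_h\p$ be the
tuple that consists of $p_0,\dots,p_{k-1}$, followed by the polynomials
$p_j(n+h)$ for those $0\le j<k$ with $\deg p_j\ge2$.

\begin{lemma}\label{L:step}
Let $\p$ be standard with $\deg p_0\ge2$. Then $\partial_h\p$ is a family for all
but finitely many $h$, and for every $1$-bounded $f$,
\[
S(\p,f)^2\le\oE_h\,S(\partial_h\p,f),
\]
where the finitely many undefined terms are read as $1$.
\end{lemma}

\begin{proof}
Since $\mu$ is invariant, the supremum defining $S_N(\p,f)$ may be restricted to
those $\q\sim\p$ with $q_k=\zero$. Then $q_j$ and $p_j$ have the same leading term
for each $j<k$.

We claim that, for $h$ outside a finite set depending only on $\p$, the tuple
$\partial_h\q$ is a family and $\partial_h\q\sim\partial_h\p$. The difference of two
unshifted members, or of two shifted members, has the leading term of the
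corresponding $p_i-p_j$. Up to sign, the remaining differences are
\begin{equation}\label{e:mixed}
q_i(n)-q_j(n+h)=(q_i-q_j)(n+h)-\bigl(q_i(n+h)-q_i(n)\bigr),
\end{equation}
with $i,j<k$ and $\deg q_j\ge2$. Let $cn^\ell$ be the leading term of $p_i$, and
let $h\ne0$. Then $q_i(n+h)-q_i(n)$ has leading term $\ell hcn^{\ell-1}$. If
$i=j$, then $\ell\ge2$ and the first term on the right of \eqref{e:mixed}
vanishes. If $i\ne j$, that term has the leading term of $p_i-p_j$, which equals
$\ell hcn^{\ell-1}$ for at most one $h$. We exclude this value. In both cases,
\eqref{e:mixed} is non-constant and its leading term depends only on $\p$ and
$h$. This proves the claim.

Now let $u_n=T_{q_0(n)}f\cdot\prod_{0<j<k}T_{q_j(n)}f_j$. By Lemma~\ref{L:vdc},
\[
|\E_{n\in[N]}\langle u_n,f_k\rangle|^2
\le\E^M_h\,\E_{n\in[N]}\langle u_n,u_{n+h}\rangle+6M/N.
\]
For each $j$ with $\deg q_j=1$, merge the two factors of $u_nu_{n+h}$ that contain
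$f_j$ into $T_{q_j(n)}\Delta_{q_j(h)-q_j(0)}f_j$. Then
$\langle u_n,u_{n+h}\rangle$ is an integral along $\partial_h\q$ of $1$-bounded
functions, the first of which is $f$. For non-exceptional $h$, its average over
$[N]$ is therefore at most $S_N(\partial_h\p,f)$, and for the other $h$ it is at
most $1$. Take the supremum over $\q$ and the $f_j$, let $N\to\infty$, and then
let $M\to\infty$.
\end{proof}

The \emph{weight} of a standard family of degree at most $K$ is
$w=(w_1,\dots,w_K)\in\N^K$, where $w_\ell$ is the number of distinct leading terms
of degree $\ell$ among $p_0,\dots,p_{k-1}$. We write $w'<w$ if $w'_\ell<w_\ell$ for
the largest $\ell$ at which they differ. This is a well-ordering of $\N^K$.

\begin{lemma}\label{L:weight}
Let $\p$ be standard with $2\le\deg p_0\le K$. If $\partial_h\p$ is a family, then
it can be recentered to a standard family of degree at most $K$ whose weight is
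smaller than that of $\p$.
\end{lemma}

\begin{proof}
The members of $\partial_h\p$ have the same set of leading terms as
$p_0,\dots,p_{k-1}$. Let $\ell$ be their least degree. Among the members
$q\ne p_0$ that maximize $\deg(p_0-q)$, there is one of degree $\ell$. Indeed, if
$\ell<\deg p_0$ then every member of degree $\ell$ is a maximizer, and otherwise
all members have degree $\ell$. Recentering at such a $q$ gives a standard
family. The leading terms of degree above $\ell$ do not change. The members with
the same leading term as $q$ drop in degree, and the other leading terms of
degree $\ell$ are all translated by the same amount. So $w_\ell$ decreases by $1$,
while $w_{\ell+1},\dots,w_K$ are unchanged.
\end{proof}

\noindent\textbf{Computations for Example~\ref{Ex}, first part.}
Let $e_1,e_2$ be the standard basis of $\Z^2$, and let $e=e_1-e_2$. The family
$\p=((n^2+n)e_1,n^2e_2,\zero)$ is standard of weight $(0,2)$. For $h\ne0$,
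recentering $\partial_h\p$ at $n^2e_2$ gives, up to constant terms,
\[
\p'=\bigl(n^2e+ne_1,\ n^2e+(2h+1)ne_1,\ 2hne_2,\ \zero\bigr),
\]
which is standard of weight $(1,1)$.

\section{Characterizing polynomial multiple averages}\label{s:main}

\subsection{The main theorem}

Let $p_1,\dots,p_k\colon\Z^L\to\Z^d$ be polynomials of degree at most $K$, and put
$p_0=\zero$. They are \emph{non-degenerate} if $p_i-p_j$ is non-constant for all
$0\le i<j\le k$. Write $p_i(n)=\sum_{v\in\N^L,\,|v|\le K}b_{i,v}n^v$, where
$b_{i,v}\in\Q^d$, $n^v=n_1^{v_1}\cdots n_L^{v_L}$ and $|v|=v_1+\dots+v_L$, and let
\[
R\coloneqq\{b_{i,v}-b_{j,v}\colon
1\le i\le k,\ 0\le j\le k,\ 0<|v|\le K\}\setminus\{\zero\}.
\]
The map $\sigma(v)\coloneqq\sum_{l=1}^Lv_l(K+1)^{l-1}$ is injective on
$\{0,\dots,K\}^L$. For non-degenerate polynomials and $i\ne j$, let $v(i,j)$
maximize $\sigma$ among the $v$ with $b_{i,v}\ne b_{j,v}$, and put
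$r_{i,j}\coloneqq b_{i,v(i,j)}-b_{j,v(i,j)}$. Then $v(i,j)\ne\zero$, so
$r_{i,j}\in R$ whenever $i\ge1$.

\begin{theorem}[Characteristic factors for polynomial averages]\label{T:main}
Let $p_1,\dots,p_k\colon\Z^L\to\Z^d$ be non-degenerate polynomials of degree at
most $K$. There are $s\in\N^*$, depending only on $k,K,L$, and $C>0$, depending
only on the polynomials, such that
\begin{equation}\label{e:main}
\limsup_{N\to\infty}
\Bigl\lVert\E_{n\in I_N}\prod_{j=1}^kT_{p_j(n)}f_j\Bigr\rVert_{L^2(\mu)}^2
\le C\,\norm{f_i}^{1/s}_{\{G(r_{i,j})^{\times s}\}_{0\le j\le k,\,j\ne i}}
\end{equation}
for every $\Z^d$-system, all $1$-bounded $f_1,\dots,f_k$, every F\o lner sequence
$(I_N)$ in $\Z^L$ and every $1\le i\le k$.

Consequently, for $f_1,\dots,f_k\in L^\infty(\mu)$, these averages tend to $0$ in
$L^2(\mu)$ along every F\o lner sequence in each of the following cases:
\begin{itemize}
\item[(i)] $\E(f_i\mid Z_{\{G(r)^{\times\infty}\}_{r\in R}})=0$ for some $i$;
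\item[(ii)] $(T_g)_{g\in G(r)}$ is ergodic for every $r\in R$, and
$\E(f_i\mid Z_{(\Z^d)^{\times\infty}})=0$ for some $i$.
\end{itemize}
\end{theorem}

Statements (i) and (ii) together are \cite[Theorem~5.1]{DKS}. The case $L=1$ of
\eqref{e:main} gives Theorem~\ref{T:one}.

\subsection{Ingredients of the proof of Theorem~\ref{T:main}}

The first ingredient takes the place of concatenation. It is essential that the
coefficient of $h$ is the same in all the directions that move.

\begin{proposition}[Removing one parameter]\label{P:remove}
Let $t\in\N^*$, let $a_1,\dots,a_t,b\in\Z^d$, and let $W$ be a finite, possibly
empty, list of vectors in $\Z^d$. For every $1$-bounded function $f$ on a
$\Z^d$-system,
\[
\oE_h\,\norm f_{W,\,a_1+hb,\dots,a_t+hb}
\le2\,\norm f_{W,\,b^{\times2^t}}^{1/2^{t+1}}.
\]
\end{proposition}

It is used to prove the second ingredient, an estimate in one variable whose
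constants do not depend on the coefficients.

\begin{proposition}[A uniform bound in one variable]\label{P:one}
For all $k,K\in\N^*$ there is an integer $s\ge2$ with the following property. Let
$\p=(p_0,\dots,p_k)$ be a family of degree at most $K$, and let $c_j$ be the
leading coefficient of $p_0-p_j$. Then, for every $1$-bounded function $f$ on a
$\Z^d$-system,
\begin{equation}\label{e:one}
S(\p,f)\le s\,\norm f^{1/s}_{c_1^{\times s},\dots,c_k^{\times s}}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main} assuming Proposition~\ref{P:one}]
Fix $i$. Choose $Q\in\N^*$ such that all the vectors $Qb_{j,v}$ lie in $\Z^d$, and
for $m\in\Z$ put
\[
\gamma(m)\coloneqq Q\cdot\bigl(m,m^{K+1},\dots,m^{(K+1)^{L-1}}\bigr)\in\Z^L.
\]
Fix $n\in\Z^L$. As a polynomial in $m$, the expression $(n+\gamma(m))^v$ has
leading term $Q^{|v|}m^{\sigma(v)}$, and its non-constant coefficients are
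multiples of $Q$. Hence $q_{n,j}(m)\coloneqq p_j(n+\gamma(m))$, whose constant
term is $p_j(n)$, has coefficients in $\Z^d$ and degree at most $(K+1)^L$.
Moreover, for $j\ne j'$ the leading term of $q_{n,j}-q_{n,j'}$ is
\[
Q^{|v(j,j')|}\,r_{j,j'}\,m^{\sigma(v(j,j'))},
\]
which is non-constant and does not depend on $n$. Let $\q_n$ be the list
$q_{n,0},\dots,q_{n,k}$ with $q_{n,i}$ moved to the first place. We have shown that
$\q_n$ is a family and that $\q_n\sim\q_{\zero}$ for every $n$.

Let $A_N=\E_{n\in I_N}\prod_{j=1}^kT_{p_j(n)}f_j$ and
$\phi_N(n)=\int A_N\cdot\prod_{j=1}^kT_{p_j(n)}f_j\,d\mu$. Both are bounded by
$1$. For fixed $M$, the F\o lner property gives, as $N\to\infty$,
\[
\norm{A_N}_{L^2(\mu)}^2=\E_{n\in I_N}\phi_N(n)
=\E_{n\in I_N}\E_{m\in[M]}\,\phi_N(n+\gamma(m))+o(1).
\]
The inner average is at most $S_M(\q_{\zero},f_i)$, as we see by attaching the
function $A_N$ to the polynomial $q_{n,0}=\zero$. Let $N\to\infty$ and then
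$M\to\infty$. By Proposition~\ref{P:one},
\[
\limsup_{N\to\infty}\norm{A_N}^2_{L^2(\mu)}\le S(\q_{\zero},f_i)
\le s\,\norm{f_i}^{1/s}_{\{(Q^{|v(i,j)|}r_{i,j})^{\times s}\}_{j\ne i}}.
\]
Each $Q^{|v(i,j)|}r_{i,j}$ is a non-zero integer multiple of a generator of the
cyclic group $G(r_{i,j})$. So \eqref{e:main} follows from
Lemma~\ref{L:basic}~(iv).

For the last assertion we may assume that the $f_j$ are $1$-bounded. By
Lemma~\ref{L:basic}~(ii) and (iii), the seminorm in \eqref{e:main} is at most
$\norm{f_i}_{\{G(r)^{\times ks}\}_{r\in R}}$, which vanishes in case (i). In case
(ii), $\I(G(r))$ and $\I(\Z^d)$ are both trivial for every $r\in R$. By
Lemma~\ref{L:basic}~(ii), the seminorm in \eqref{e:main} then equals
$\norm{f_i}_{(\Z^d)^{\times ks}}$, which vanishes too.
\end{proof}

\section{Proof of Proposition~\ref{P:remove}}\label{s:remove}

Suppose first that $W$ is empty, and put $\delta=\norm f_{b^{\times2^t}}\le1$. Fix
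$M\in\N^*$. By Lemma~\ref{L:basic}~(i), for every $h$,
\begin{equation}\label{e:cube}
\norm f^{2^t}_{a_1+hb,\dots,a_t+hb}\le\E^M_{m_1}\cdots\E^M_{m_t}
\int f\cdot\prod_{\omega\in\{0,1\}^t\setminus\{\zero\}}
T_{h(\omega\cdot m)b}\,f_{\omega,m}\,d\mu,
\end{equation}
where $\omega\cdot m=\sum_i\omega_im_i$, and the $1$-bounded functions
$f_{\omega,m}=T_{\omega_1m_1a_1+\dots+\omega_tm_ta_t}f$ do not depend on $h$. Thus,
for fixed $m$, the iterates in the integral are linear in $h$.

If $\omega\cdot m\ne0$ for all $\omega\ne\zero$, then \eqref{e:lin} and
Lemma~\ref{L:basic}~(iii) and (iv) show that $\oE_h$ of the integral is at most
\[
\norm f_{\{(\omega\cdot m)b\}_{\omega\ne\zero}}
\le\norm f_{\{(\omega\cdot m)b\}_{\omega\ne\zero},\,b}\le tM\delta.
\]
For the other $m$ we bound the integral by $1$. They have total mass at most
$2^t/M$, because each equation $\omega\cdot m=0$ with $\omega\neq\zero$ determines
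one coordinate of $m$ from the others. The average over $m$ in \eqref{e:cube} is
finite, so
\[
\oE_h\,\norm f^{2^t}_{a_1+hb,\dots,a_t+hb}\le tM\delta+2^t/M .
\]
Take $M=\lceil\delta^{-1/2}\rceil\le2\delta^{-1/2}$, or let $M\to\infty$ if
$\delta=0$. This gives the bound $(2t+2^t)\delta^{1/2}\le2^{t+1}\delta^{1/2}$. By
Jensen's inequality, and since $t+1\le2^t$,
\[
\oE_h\,\norm f_{a_1+hb,\dots,a_t+hb}\le2\,\delta^{1/2^{t+1}}.
\]

If $W$ has $u\ge1$ entries, apply this to the function $f^{\otimes2^u}$ on
$(X^{2^u},\mu_W)$. By \eqref{e:tensor}, we get
\[
\oE_h\,\norm f^{2^u}_{W,\,a_1+hb,\dots,a_t+hb}
\le2\,\norm f^{2^u/2^{t+1}}_{W,\,b^{\times2^t}},
\]
and Jensen's inequality finishes the proof. \qed

\section{Proof of Proposition~\ref{P:one}}\label{s:one}

We first show on the running example how the induction closes.

\medskip

\noindent\textbf{Computations for Example~\ref{Ex}, second part.}
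Fix $h\ne0$ and form $\partial_{h'}\p'$. Subtracting each of the other members
from the first one, we find the leading coefficients
\[
-2he_1,\qquad e,\qquad -2h'e,\qquad -2he_1-2h'e.
\]
Suppose that \eqref{e:one} is known for $\partial_{h'}\p'$. The last two directions
have the same coefficient of $h'$, so Proposition~\ref{P:remove} replaces them by
copies of $e$. Hence $\p'$ is controlled by the directions $-2he_1$ and $e$, with
constants independent of $h$. A second application, now in $h$, shows that $\p$
is controlled by $e_1$ and $e$.

\begin{proof}[Proof of Proposition~\ref{P:one}]
Fix $K$. Call a family \emph{$s$-controlled} if it satisfies \eqref{e:one} for all
systems and all $1$-bounded $f$. This property is unaffected by recentering, and
by Lemma~\ref{L:basic}~(ii) and (iii) it persists when $s$ increases. For a given
$k$ only finitely many weights occur. So it suffices to prove the following.

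\medskip
\noindent\textbf{Claim.} \emph{For all $w\in\N^K$ and $k\in\N^*$ there is
$s(w,k)\in\N^*$ such that every standard family $\p=(p_0,\dots,p_k)$ of degree at
most $K$ and weight $w$ is $s(w,k)$-controlled.}
\medskip

We use induction on $w$, for all $k$ at once. Let $D=\deg p_0$. If $D=1$, then for
every $\q\sim\p$ the polynomial $q_j(n)-q_0(n)$ equals $-nc_j$ plus a constant.
Compose the integrand with $T_{-q_0(n)}$ and absorb the constants into the $f_j$.
Proposition~\ref{P:lin} then shows that $\p$ is $1$-controlled.

Now let $D\ge2$. Let $s$ be the largest of the finitely many numbers $s(w',k')$
for which $k'<2k$, $w'<w$, and all entries of $w'$ are at most $2k$. The tuple
$\partial_h\p$ has at most $2k$ members. By Lemmas~\ref{L:step}
and~\ref{L:weight}, it is therefore an $s$-controlled family for all but finitely
many $h$.

We compute its directions, that is, the leading coefficients of $p_0-q$ for the
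members $q\ne p_0$ of $\partial_h\p$. The member $p_j$, where $1\le j<k$, gives
$c_j$. For a shifted member we have
\[
p_0(n)-p_j(n+h)=(p_0-p_j)(n+h)-\bigl(p_0(n+h)-p_0(n)\bigr).
\]
Since $p_k=\zero$, the leading term of $p_0$ is $c_kn^D$. So, for $h\ne0$, that of
$p_0(n+h)-p_0(n)$ is $Dhc_kn^{D-1}$. Put $b=-Dc_k$, and for $0\le j<k$ let $a_j$ be
the coefficient of $n^{D-1}$ in $p_0-p_j$, which may be zero. If $p_0-p_j$ has
degree $D$, then $j\ge1$ and the direction is $c_j$ again. Otherwise the
coefficient of $n^{D-1}$ is $a_j+hb$, and this is the direction except for at most
one $h$, at which it vanishes.

Let $W=(c_1^{\times2s},\dots,c_{k-1}^{\times2s})$. By Lemma~\ref{L:basic}~(ii)
and (iii), for all but finitely many $h$,
\[
S(\partial_h\p,f)\le
s\,\norm f^{1/s}_{W,\,(a_0+hb)^{\times s},\dots,(a_{k-1}+hb)^{\times s}}.
\]
Put $t=ks$. We apply Lemma~\ref{L:step} and Jensen's inequality, then
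Proposition~\ref{P:remove}, and finally Lemma~\ref{L:basic}~(iv) with
$\lambda=K$:
\begin{align*}
S(\p,f)^2
&\le s\Bigl(\oE_h\,
\norm f_{W,\,(a_0+hb)^{\times s},\dots,(a_{k-1}+hb)^{\times s}}\Bigr)^{1/s}\\
&\le2s\,\norm f_{W,\,b^{\times2^t}}^{1/(s2^{t+1})}
\le2Ks\,\norm f_{W,\,c_k^{\times2^t}}^{1/(s2^{t+1})}.
\end{align*}
Only the directions $c_1,\dots,c_k$ remain. Hence $\p$ is $s(w,k)$-controlled with
$s(w,k)\coloneqq Ks2^{t+2}$, a number that depends only on $w$, $k$ and $K$. This
proves the claim and the proposition.
\end{proof}

\end{document}
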